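\documentclass[amsmath,amssymb,aps,prl,twocolumn]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}

\begin{document}

\title{Fermi acceleration of cold atoms beyond the barrier height}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\emph{Fermi acceleration}, the energy gain of particles reflected by moving mirrors, was recently observed with cold atoms between two optical barriers. The atoms leave that device with a kinetic energy equal to the barrier height $A$, and an extended spectrum is obtained by adding losses. Here we show theoretically that both restrictions can be lifted in more than one dimension. We determine the largest energy that barriers of height $A$ and edge width $w$ can deliver within a radius $R$, in the limit of slow motion. It is $A$ in one dimension and $A(1+R/w)/2$ in two or three. We construct a ring barrier that approaches this limit and accelerates an interacting quantum gas with an exponentially small change of its internal state. With the barrier height, speed, resolution and size of the experiment, the lossless classical model gives jets with 23 times the energy, or 2.4~m/s instead of 0.5~m/s. We also solve the ejection of a gas by a sharp, slowly contracting spherical barrier. It realizes Bell's argument without dissipation, and the fraction of atoms emitted above an energy $E$ follows the universal power law $(A/E)^{3/2}$.
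\end{abstract}

\maketitle

Two questions are asked of every accelerator, whether natural or artificial: what is the highest energy that it can reach, and what spectrum does it produce? For the sources of cosmic rays both have simple answers. The Hillas criterion limits the energy in terms of the size of the source and the strength of its confining field \cite{hillas}. Bell's argument explains power-law spectra through a fixed fractional energy gain per cycle, combined with a fixed probability of escape \cite{bell}.

The underlying mechanism is due to Fermi, and lets slow mirrors produce fast particles by repeated reflection \cite{fermi}. With impenetrable walls the energy can remain bounded, as in the breathing circle \cite{kamphorst}, or grow exponentially \cite{gelfreich}. Billiards with holes \cite{shah} and with rough particles \cite{pinto} have also been studied, as have soft scatterers filling all of space \cite{soret}. A laboratory accelerator, however, has both a finite size and mirrors of finite height. Barontini \emph{et al.} built one by compressing ultracold $^{87}$Rb atoms between two optical barriers \cite{barontini}. Their device measures 100~$\mu$m, its barrier moves at up to 22~mm/s, and its jets reach about 0.5~m/s. For all the shapes and speeds tested they found a kinetic energy $E_k\simeq A$, so that a faster jet requires a higher barrier. Collisions heat the jet to 1--10~$\mu$K, and the condensate does not survive. They also tested Bell's argument, using light scattering as a tunable loss.

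In this work we find the largest energy that any such accelerator can deliver, and give a protocol that approaches it without heating the cloud. We consider atoms of mass $m$ in $d$ dimensions, in an arbitrary potential $V(\bm x,t)$ that vanishes for $|\bm x|\geq R$ and obeys
\begin{equation}
0\leq V\leq A,\quad |\nabla V|\leq F\equiv\frac{A}{w},\quad |\partial_tV|\leq v_i|\nabla V|.
\label{class}
\end{equation}
The length $w\leq R$ is the narrowest edge that the optics can project. The last condition says that no contour of the potential moves faster than $v_i$. We also allow the light to be dimmed uniformly, or switched off, at any time. The number and shape of the barriers are unrestricted. We write $v_A=\sqrt{2A/m}$.

We prove in the Supplementary Materials \cite{SM} that a classical atom starting inside the device with energy at most $A$ can only leave it with
\begin{equation}
E_k\leq E_*+A\left(\frac{3v_iR}{v_Aw}\right)^{2/3},
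\label{bound}
\end{equation}
where
\begin{equation}
E_*=\begin{cases}A,& d=1,\\[2pt] \dfrac{A}{2}\left(1+\dfrac{R}{w}\right),& d=2,3.\end{cases}
\label{ceiling}
\end{equation}
For $v_i\to0$, the observed law $E_k\simeq A$ is therefore the best possible in a straight waveguide. In the plane there is room for much more, because a barrier only has to stop the normal component of the velocity. An atom can skim along a curved wall as long as the centripetal force $2E_k/R$ stays below $F$, as neutrons do in a whispering gallery \cite{neutron}. Equation~(\ref{ceiling}) is thus a Hillas criterion for neutral atoms. For $d\geq2$ the bound also holds for the mean energy of a quantum gas with sufficiently steep repulsive interactions, while its root mean square radius stays below $R$ \cite{SM}.

To reach $E_*$, a cloud at rest must be brought onto such an orbit by walls that remain slow. We use a circular barrier whose inner edge is a thin slice of a much deeper harmonic trap,
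\begin{equation}
V=\min\Big\{A,\ F(R-|\bm x|)_+,\ \frac{m\omega^2}{2}\big(|\bm x-\bm c|^2-\lambda^2\big)_+\Big\},
\label{ring}
\end{equation}
where $m\omega^2=F/(R-w)$ and $(\cdot)_+$ is the positive part. After a short transient, the center $\bm c(t)$ gyrates at frequency $\omega$ on a small circle of radius $a=2v_i/3\omega$. The atoms then always meet the part of the wall that is advancing, and they spiral outwards with radial speed $v_i/3$. The inner radius $\lambda(t)$ grows with the spiral, so that the slice which is actually projected always contains the cloud. Resonant circular driving is known from atom traps \cite{kang} and from the mechanical slingatron \cite{tidman}. It is the moving slice that frees the energy from the depth of the trap.

We give $\bm c(t)$ and $\lambda(t)$ explicitly in \cite{SM}, and verify Eq.~(\ref{class}) at all times. We assume $R\geq5w$ and $a\leq w$; the second condition can always be met by lowering $v_i$. When the light is switched off, at a time $t_f\leq3R/v_i$, the cloud leaves as a single directed jet with
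\begin{equation}
E_k\geq\frac{A}{2}\left(\frac{R}{w}-2-\frac{4a}{w}\right).
\label{gain}
\end{equation}
If instead a small cloud is brought close to the crest and the light is only slightly dimmed, $E_k$ comes arbitrarily close to $E_*$ as $v_i\to0$. The value of $E_*$ in Eq.~(\ref{ceiling}) is therefore exact. The duration is also optimal up to a factor of about six for $R\gg w$, since no potential obeying Eq.~(\ref{class}) supplies more power than $v_iF$.

\begin{table}[b]
\caption{Values for $^{87}$Rb with $R=50~\mu$m, $v_i=22$~mm/s and $v_A=0.5$~m/s, the scales of Ref.~\cite{barontini}, where $E_k/A\simeq1$ was measured. The bounds are Eq.~(\ref{bound}), rounded up. The energy and speed of the jet from the ring are Eq.~(\ref{gain}), rounded down. In all cases $t_f<7$~ms.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$w$ & \multicolumn{3}{c}{$E_k/A$} & Speed & $\omega/2\pi$\\
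($\mu$m) & 1D bound & Ring & 2D bound & (m/s) & (kHz)\\
\hline
1 & 4.6 & 23.4 & 29.1 & 2.4 & 8.0\\
2 & 3.3 & 11.0 & 15.3 & 1.6 & 5.7\\
4 & 2.4 & 4.9 & 8.2 & 1.1 & 4.1
\end{tabular}
\end{ruledtabular}
\end{table}

In Table~\ref{tab} we evaluate these formulas for the scales of the experiment, whose optical resolution is about 1~$\mu$m. With $w=1~\mu$m the jet has 23 times the measured energy. This is five times what any one-dimensional protocol could give with the same resources, and 80\% of the upper bound for all protocols. Accelerated lattices \cite{morel} and magnetic rings \cite{pandey} belong to a different regime, in which the potential travels as fast as the atoms. Here the atoms become a hundred times faster than any contour of the barrier.

The ring also removes the source of heating, because it never compresses the cloud. Within the slice the potential is exactly harmonic, with a constant frequency. By the harmonic potential theorem \cite{kohn,dobson}, the center of mass then separates from the internal motion for any pair interaction. Every classical motion that stays within $w/2$ of the center of the static trap is reproduced exactly around the spiral. For independent atoms this includes all energies below $Aw/8(R-w)$, or 3.3~$\mu$K in the first row of Table~\ref{tab}.

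A quantum gas has tails outside the slice, and their effect must be bounded. Take the ground state of $N$ bosons or fermions in the harmonic trap, with any nonnegative pair potential. Let $\mu$ be the energy needed to add the last atom, and let $\ell=\sqrt{\hbar/m\omega}$. The state at $t_f$ differs from the displaced and boosted initial state by a vector of norm
\begin{equation}
\epsilon\leq\frac{2NF\ell t_f}{\hbar\sigma_0}\,e^{-\sigma_0^2/2},\qquad
\sigma_0=\frac{w}{2\ell}-\sqrt{\frac{2\mu}{\hbar\omega}},
\label{error}
\end{equation}
provided that $\sigma_0\geq1$ \cite{SM}. No mean-field approximation is involved. For $w=4~\mu$m and $\mu\leq10\hbar\omega$ we obtain $\epsilon<2\times10^{-8}N$. A condensate can then be launched at 1.1~m/s with its coherence and correlations intact, and with the same velocity spread as if it had been released at rest. For the two sharper edges of Table~\ref{tab} the estimate (\ref{error}) is weak or uninformative, and those rows rest on the classical solution.

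We finally turn to Bell's argument. If each cycle multiplies the energy by $G$ and retains a fraction $P$ of the particles, the integral spectrum has index $Q=-\ln P/\ln G$. In the one-dimensional accelerator the energy after $n$ collisions grows as $n^2$. Hence $G$ depends on energy, as the analysis of Ref.~\cite{barontini} takes into account, and a constant $P$ gives a stretched exponential rather than a fixed index. A fixed index is obtained by letting a circular or spherical barrier contract at constant speed $v_i$ around a uniform, isotropic and collisionless gas. This needs no synchronization and no added loss.

For a sharp barrier the problem is exactly solvable \cite{SM}. In the frame of the wall, each atom hits it with the same angle of incidence $\alpha$ at every collision. The normal speed grows by $2v_i\cos^2\alpha$ from one collision to the next, until it exceeds $v_A$. The atom then leaves with
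\begin{equation}
\left|E_k-\frac{A}{\cos^2\alpha}-\frac{mv_i^2}{2}\right|\leq mv_iv_A.
\label{exit}
\end{equation}
The law $E_k\simeq A$ is the case of normal incidence. The distribution of $\alpha$ is fixed by geometry, so that for $v_i\ll v_A$ the fraction of atoms emitted above an energy $E\geq A$ is
\begin{equation}
\mathcal N(E)=\begin{cases}
\dfrac{2}{\pi}\big(\arcsin\chi-\chi\sqrt{1-\chi^2}\big),& d=2,\\[6pt]
\chi^3,& d=3,
\end{cases}
\label{spectrum}
\end{equation}
with $\chi=\sqrt{A/E}$. In three dimensions this is a pure power law, and in two it tends to $(4/3\pi)(A/E)^{3/2}$. It does not depend on the initial distribution of speeds, and the mean energy is $d$ times $A$. In Bell's language, each halving of the radius gives $G=4$ and $P=1/8$, so that $Q=3/2$. The differential spectrum falls as $E^{-5/2}$. Angle-dependent escape is familiar from collapsing magnetic traps \cite{somov}, and particles compressed by a penetrable spherical wall have been simulated in cosmology \cite{lewicki}. We are not aware of an earlier derivation of Eq.~(\ref{spectrum}).

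A finite edge limits the range of the power law. For any monotone edge of width $w$, initial radius $R_0$ and initial energy $K_0$, we prove that the tail is not depleted, to leading order, for $A\ll E\ll E_c$, where \cite{SM}
\begin{equation}
E_c=K_0^{1/3}\left(\frac{AR_0}{2w}\right)^{2/3}.
\label{cutoff}
\end{equation}
This is the energy at which the centripetal force reaches $A/w$. With $w=1~\mu$m and $K_0=A/10$, we have $E_c\simeq4A$ for $R_0=50~\mu$m and $E_c\simeq18A$ for $R_0=0.5$~mm. A measurement of the index thus calls for a wide and relatively warm cloud.

These results show that the energy of a Fermi accelerator is set by the force of its mirrors times its size, and can far exceed their height. For laboratory astrophysics, the contracting barrier offers a test of Bell's argument with no fitting parameter, together with an adjustable confinement limit of the Hillas type. Tunable interactions would add scattering in the angle $\alpha$, and would show how the spectrum changes between the collisionless and the hydrodynamic regime.

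For atomtronics and cold-atom colliders, the gyrating ring offers a compact source of fast and coherent jets. Our results are theoretical and concern conservative potentials. An implementation will need an accurately shaped edge and a low rate of photon scattering, as discussed in \cite{SM}.

\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{Supplementary Materials}

\subsection*{Upper bounds on the energy}

Let $H=K+V$ be the energy of the atom, with $K$ its kinetic part. By Eq.~(\ref{class}), $dH/dt=\partial_tV\leq v_iF$. Dimming the light preserves Eq.~(\ref{class}) and can only lower $H$. An atom that leaves the ball $|\bm x|\leq R$ flies straight and never returns. It is therefore enough to bound $H(t_1)$ for a trajectory that stays in the ball during $[0,t_1]$.

Suppose that $H(t_1)=E_*+h$ with $h>0$, and set $\tau=h/v_iF$. Since $H(0)\leq A\leq E_*$, we have $\tau\leq t_1$. In terms of $s=t-t_1+\tau$, the bound on the power gives
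\begin{equation}
H-E_*\geq v_iFs,\qquad 0\leq s\leq\tau.
\label{ramp}
\end{equation}

For $d=1$ this implies $K\geq H-A\geq v_iFs$. The velocity cannot change sign for $s>0$, and so
\begin{equation}
2R\geq\int_0^\tau\sqrt{\frac{2v_iFs}{m}}\,ds=\frac23\sqrt{\frac{2v_iF}{m}}\,\tau^{3/2}.
\end{equation}
Hence $h^3\leq\frac92mR^2v_i^2F^2=A^3(3v_iR/v_Aw)^2$, which is Eq.~(\ref{bound}).

For $d\geq2$, the slope condition and $V=0$ on the boundary give $V+F|\bm x|\leq FR$ in the ball. Adding $V\leq A$, we find
\begin{equation}
2V+\bm x\cdot\nabla V\leq A+FR=2E_*.
\label{point}
\end{equation}
This also holds outside the ball, where the left side vanishes. The virial identity then yields
\begin{equation}
\frac m2\frac{d^2|\bm x|^2}{dt^2}=2K-\bm x\cdot\nabla V\geq2(H-E_*).
\label{virial}
\end{equation}
By Eq.~(\ref{ramp}), $|\bm x|^2-2v_iFs^3/3m$ is a convex function of $s$. Comparing its value at $\tau/2$ with the mean of its values at $0$ and $\tau$, and using $0\leq|\bm x|^2\leq R^2$, we get
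\begin{equation}
-\frac{v_iF\tau^3}{12m}\leq R^2-\frac{v_iF\tau^3}{3m}.
\end{equation}
Thus $h^3\leq4mR^2v_i^2F^2$, which is slightly stronger than Eq.~(\ref{bound}).

Now consider $N$ classical or quantum atoms with a pair potential $W(r)\geq0$ such that $-rW'\geq2W$. The virial identity acquires the term $-\sum\langle rW'\rangle\geq2\sum\langle W\rangle$, summed over pairs. By Eq.~(\ref{point}), the inequality (\ref{virial}) then holds for the mean square radius and the mean total energy per atom. So does the bound on the power. If this mean energy is initially at most $A$, the same argument bounds it for as long as the mean square radius stays below $R^2$.

\subsection*{Construction of the gyrating ring}

Set $L=R-w$ and $u=v_i/3$, so that $m\omega^2=F/L$ and $a=2u/\omega$. We identify the plane of the motion with the complex plane. For $d=3$, Eq.~(\ref{ring}) describes a spherical shell whose center moves in this plane, and nothing below changes.

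As in the inverse engineering of atomic transport \cite{torrontegui}, we first choose the path $z(t)$ of the cloud and then deduce that of the trap. With $y=\omega t$, let
\begin{equation}
z=\rho\,e^{iy},\qquad \rho=\frac u\omega\left[y-2+(2+y)e^{-y}\right].
\end{equation}
Then $\dot\rho=ug$ with $g=1-(1+y)e^{-y}$. Denoting $d/dy$ by a prime, we define
\begin{equation}
c=z+\frac{\ddot z}{\omega^2}=\frac u\omega\,(g'+2ig)\,e^{iy},\qquad \eta=|z-c|.
\label{center}
\end{equation}
At $t=0$ we have $z=\dot z=c=0$. We claim that for all $t\geq0$
\begin{equation}
|c|\leq a,\qquad|\dot c|\leq2u,\qquad|\dot\eta|\leq u.
\label{three}
\end{equation}
The first inequality follows from $0\leq g'=ye^{-y}\leq1-g$ and $0\leq g\leq1$, which give $|g'+2ig|\leq1+g\leq2$. For the second,
\begin{equation}
\dot c=u\left[(3+y)e^{-y}-2+3iye^{-y}\right]e^{iy},
\end{equation}
so we need $(3+y)^2+9y^2\leq4(3+y)e^y$. The left side is $9+6y+10y^2$. The right side is at least $12+16y+10y^2$, because $e^y\geq1+y+y^2/2$. For the third,
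\begin{equation}
\frac{d}{dt}\left[(z-c)e^{-iy}\right]=u\left[1-2e^{-y}-2iye^{-y}\right],
\end{equation}
whose modulus is at most $u$ because $1+y^2\leq e^y$ for $y\geq0$.

Next we choose the inner radius. Fix a cloud radius $0<b\leq w/2$, and let
\begin{equation}
r_f=L-a,\quad\lambda_f=\sqrt{r_f^2-2wL},\quad w_f=r_f-\lambda_f.
\end{equation}
The root is real since $L\geq4w$ and $a\leq w$. Moreover $w_f=2wL/(r_f+\lambda_f)\geq w$. We take
\begin{equation}
\lambda(t)=\big(\eta(t)+b-w_f\big)_+,
\end{equation}
and stop at the first time $t_f$ at which $\eta=r_f-b$. Until then $\lambda\leq\lambda_f$.

We now check Eq.~(\ref{class}). The paraboloid in Eq.~(\ref{ring}) reaches the value $A$ at the distance $r_c=\sqrt{\lambda^2+2wL}\leq r_f$ from $\bm c$. The slice $\lambda\leq|\bm x-\bm c|\leq r_c$ thus lies in $|\bm x|\leq L$, where $F(R-|\bm x|)\geq A$. Outside the slice, $V$ is either locally constant or equal to the static outer ramp of slope $F$. Inside it, $|\nabla V|=m\omega^2|\bm x-\bm c|\leq F$, and
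\begin{equation}
\frac{|\partial_tV|}{|\nabla V|}=\frac{|(\bm x-\bm c)\cdot\dot{\bm c}+\lambda\dot\lambda|}{|\bm x-\bm c|}\leq|\dot c|+|\dot\lambda|\leq v_i
\end{equation}
by Eq.~(\ref{three}).

The ball of radius $b$ around $z(t)$ always lies in the slice. On the outer side, $r_c-\lambda$ decreases with $\lambda$, so that $r_c\geq\lambda+w_f\geq\eta+b$. On the inner side, either $\lambda=0$ or $\lambda=\eta+b-w_f\leq\eta-b$. By Eq.~(\ref{center}), $z(t)$ is therefore an exact trajectory in the potential (\ref{ring}).

At the final time, $|c|\leq a$ gives $L-2a-b\leq\rho\leq L-b$. Since $\rho\geq ut-a$, we find $t_f\leq(L+a)/u\leq3R/v_i$. The kinetic energy satisfies
\begin{equation}
K\geq\frac{m\omega^2\rho^2}{2}\geq\frac{F(L-2a-b)^2}{2L}\geq\frac F2(L-4a-2b).
\label{kinetic}
\end{equation}
For $b=w/2$ this is Eq.~(\ref{gain}).

To show that $E_*$ is sharp, note that at $t_f$ the atom is a distance $b$ from the crest, so $V\geq A-Fb$. Since $E_*=A+FL/2$, Eq.~(\ref{kinetic}) gives $H\geq E_*-2F(a+b)$. We now freeze the potential and multiply it by $1-\kappa$, with $0<\kappa<1$. The new conserved energy obeys
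\begin{equation}
\tilde H\geq E_*-2F(a+b)-\kappa A,
\end{equation}
while Eq.~(\ref{virial}) holds with $(1-\kappa)E_*$ in place of $E_*$. If $\kappa(E_*-A)>2F(a+b)$, then $d^2|\bm x|^2/dt^2$ is bounded below by a positive constant. The atom must escape, and it does so with $E_k=\tilde H$. Letting $v_i$ and $b$, and then $\kappa$, tend to zero gives $E_k\to E_*$. The corners of $V$ are not touched before $t_f$, and can be rounded at an arbitrarily small cost in energy.

\subsection*{Acceleration of an interacting cloud}

Let $\Phi=m\omega^2(|\bm x-\bm c|^2-\lambda^2)/2$ be the full paraboloid, and let $\bm\xi=\bm x-\bm z$. By Eq.~(\ref{center}),
\begin{equation}
\Phi=\tfrac12m\omega^2\xi^2-m\ddot{\bm z}\cdot\bm\xi+\Phi(\bm z,t).
\end{equation}
In the frame that follows $\bm z$, the linear term cancels the inertial force. The last term has no dynamical effect, and the pair interactions are unchanged. The dynamics in $\Phi$ is thus that of the static trap,
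\begin{equation}
H_N=\sum_j\left(\frac{p_j^2}{2m}+\frac{m\omega^2\xi_j^2}{2}\right)+\sum_{j<k}W(\bm\xi_j-\bm\xi_k).
\end{equation}
This is the harmonic potential theorem \cite{kohn,dobson}. Since $V=\Phi$ for $\xi\leq b$, it proves the classical statement of the main text. From now on $b=w/2$.

In the quantum case, let $\psi$ be a ground state of $H_N$, with energy $E_N$ and one-body density $n(\bm\xi)$ normalized to $N$. Up to a global phase, its evolution in $\Phi$ is
\begin{equation}
\Psi_0(t)=e^{im\dot{\bm z}\cdot\sum_j\bm\xi_j/\hbar}\,\psi(\bm\xi_1,\dots,\bm\xi_N).
\end{equation}
Let $\Psi(t)$ be its evolution in $V$, and set $\delta V=V-\Phi$. Duhamel's formula and the Cauchy--Schwarz inequality give
\begin{equation}
\epsilon\equiv\|\Psi(t_f)-\Psi_0(t_f)\|\leq\frac1\hbar\int_0^{t_f}\!\Big(N\!\int\!\delta V^2\,n\Big)^{1/2}dt.
\label{duhamel}
\end{equation}
We have $\delta V=0$ for $\xi\leq b$. Also $|\nabla\delta V|\leq F(2+\xi/L)$, because $\eta\leq L$. Hence
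\begin{equation}
|\delta V|\leq F\,(2+\xi/L)\,(\xi-b)_+.
\label{dv}
\end{equation}

The tail of $n$ is controlled by a weighted estimate of Agmon type \cite{agmon}. For a real, bounded Lipschitz function $f(\bm\xi_1)$, integration by parts gives
\begin{equation}
\langle f\psi|H_N-E_N|f\psi\rangle=\frac{\hbar^2}{2m}\langle\psi|\,|\nabla f|^2|\psi\rangle.
\end{equation}
On the left we drop the kinetic energy and the interactions of the first atom, which are nonnegative. We bound the energy of the other atoms, whose statistics is unaffected by $f$, from below by $E_{N-1}$. With $\mu=E_N-E_{N-1}$ and $q=\sqrt{2\mu/\hbar\omega}$, this gives
\begin{equation}
\int\left[\left(\xi^2/\ell^2-q^2\right)f^2-\ell^2|\nabla f|^2\right]n\leq0.
\label{agmon}
\end{equation}
Since $W\geq0$, we have $\mu\geq\hbar\omega$ and so $q>1$.

Let $\sigma=(\xi/\ell-q)_+$. We choose $f=\sqrt e\,\sigma$ for $\sigma\leq1$, $f=e^{\sigma^2/2}$ for $1\leq\sigma\leq M$, and $f$ constant for $\sigma\geq M$. Where $\sigma>0$ we have $\xi^2/\ell^2-q^2\geq\sigma^2+2\sigma$. In the three regions, the bracket in Eq.~(\ref{agmon}) is therefore at least $-e$, $2e^{\sigma^2}$ and $0$, respectively. Letting $M\to\infty$ yields $\int_{\sigma\geq1}e^{\sigma^2}n\leq eN/2$, and so
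\begin{equation}
\int e^{\sigma^2}n\leq\tfrac32eN<5N.
\label{tail}
\end{equation}

For $\xi=b+\ell\zeta$ with $\zeta\geq0$ we have $\sigma=\sigma_0+\zeta$. Since $\ell\leq b\leq L/8$, Eq.~(\ref{dv}) implies
\begin{align}
|\delta V|e^{-\sigma^2/2}&\leq F\ell\,e^{-\sigma_0^2/2}\Big(2+\frac{1+\zeta}{8}\Big)e^{-\zeta^2/2}\,\zeta e^{-\sigma_0\zeta}\nonumber\\
&\leq\frac{9F\ell}{4e\sigma_0}\,e^{-\sigma_0^2/2}.
\end{align}
Inserting this and Eq.~(\ref{tail}) in Eq.~(\ref{duhamel}), and using $9\sqrt5/4e<2$, proves Eq.~(\ref{error}). The distance $\epsilon$ is unchanged by the evolution after release.

For the last row of Table~\ref{tab}, $\ell\simeq0.167~\mu$m and $F\ell t_f/\hbar<5\times10^4$. The condition $\mu\leq10\hbar\omega$ gives $\sigma_0>7.45$, and hence the figure quoted in the main text.

\subsection*{Energy spectrum of the contracting barrier}

Consider a sharp barrier of radius $\lambda=R_0-v_it$, with $v_i\leq v_A$. It reflects an atom elastically if the normal relative speed $\nu$ is at most $v_A$. Otherwise it transmits the atom with unchanged velocity. We use the scaling transformation of Berry and Klein \cite{berry}, $\bm X=\bm x/\lambda$ and $d\theta=dt/\lambda^2$, for which
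\begin{equation}
\frac{d\bm X}{d\theta}=\bm Y\equiv\lambda\bm v+v_i\bm x,\qquad\frac{d}{d\theta}\frac1\lambda=v_i.
\end{equation}
The vector $\bm Y$ is constant in free flight. At the wall, $\bm Y/\lambda$ is the velocity relative to the wall, so $\bm Y$ is reflected specularly. Thus $\bm X$ moves in a static billiard, the unit ball, with constant speed $|\bm Y|$ and constant angle of incidence $\alpha$.

Each chord has length $2\cos\alpha$, so that $1/\lambda$ grows by $2v_i\cos\alpha/|\bm Y|$ between collisions. Hence $\nu=|\bm Y|\cos\alpha/\lambda$ grows by $2v_i\cos^2\alpha$, and by no more than this before the first collision. Define $\bm v_0=\bm Y(0)/R_0$, and assume $0<K_0\equiv mv_0^2/2\leq A$. The atom then escapes with
\begin{equation}
v_A<\nu\leq v_A+2v_i\cos^2\alpha.
\end{equation}
Its normal and tangential velocities are $\nu-v_i$ and $\nu\tan\alpha$, so that
\begin{equation}
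v^2=\frac{\nu\,(\nu-2v_i\cos^2\alpha)}{\cos^2\alpha}+v_i^2.
\end{equation}
This increases with $\nu$ on the above interval. At its ends it equals $v_A^2/\cos^2\alpha\mp2v_iv_A+v_i^2$, which proves Eq.~(\ref{exit}).

Let the initial positions be uniform, and let $\bm v_0$ be isotropic and independent of position. The distance from the origin to the line through $\bm X$ along $\bm Y$ is $\sin\alpha$. For fixed $\bm v_0$, the event $\cos\alpha<\chi$ therefore means that $\bm X$ is farther than $\sqrt{1-\chi^2}$ from the diameter parallel to $\bm v_0$. For $d=3$ this region has volume
\begin{equation}
\int_{\sqrt{1-\chi^2}}^1 4\pi p\sqrt{1-p^2}\,dp=\frac{4\pi}{3}\chi^3.
\end{equation}
For $d=2$ it consists of two circular segments, each of area $\arcsin\chi-\chi\sqrt{1-\chi^2}$. Dividing by the volume of the ball shows that Eq.~(\ref{spectrum}) is the exact law of $A/\cos^2\alpha$, with $\mathcal N=1$ for $E<A$. Integration gives the means $2A$ and $3A$. At finite $v_i$, Eq.~(\ref{exit}) places the emitted fraction between $\mathcal N(E+\delta)$ and $\mathcal N(E-\delta)$, with $\delta=mv_iv_A+mv_i^2/2$.

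For a thermal cloud at rest it is $\bm v$, rather than $\bm v_0=\bm v+\bm k$ with $\bm k=v_i\bm x/R_0$, that has the isotropic Maxwell density $\phi$. The angle $\alpha$ is even in $\bm v_0$, so we may symmetrize the density of $\bm v_0$ to
\begin{equation}
\phi(\bm v_0)\,e^{-k^2/2v_T^2}\cosh(\bm k\cdot\bm v_0/v_T^2),
\end{equation}
where $v_T^2=k_BT/m$. This lies between $e^{-v_i^2/2v_T^2}\phi$ and $\cosh(v_iv_0/v_T^2)\,\phi$, both of which are isotropic and independent of position. For $v_i\ll v_T$ the law of $\alpha$ is thus changed by a factor $1+O(v_i^2/v_T^2)$, uniformly in $\alpha$. The atoms with $K_0>A$, excluded above, form a fraction exponentially small in $A/k_BT$.

\subsection*{Contracting barrier with a finite edge}

Let $V=U(r-\lambda)$ with $r=|\bm x|$. The profile $U$ vanishes outside $[0,2w]$, and rises monotonically from $0$ to $A$ on $[0,w]$. It is otherwise arbitrary. The atoms start at $r<R_0$, with $\alpha$ and $K_0$ defined as above. Consider
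\begin{equation}
\Lambda=\tfrac12m|\bm Y|^2+\lambda^2V.
\end{equation}
From $m\dot{\bm Y}=-\lambda\nabla V$ and $\partial_tV=v_iU'$ we obtain
\begin{equation}
\dot\Lambda=-v_i\lambda\left[(r-\lambda)U'+2U\right].
\end{equation}
Until the atom first reaches the crest $r=\lambda+w$, we therefore have $\Lambda\leq\Lambda(0)=K_0R_0^2$.

The angular momentum $J$ is conserved, with $J^2/2m=K_0R_0^2\sin^2\alpha$, and the tangential part of $\bm Y$ has modulus $\lambda J/mr$. Define $\mathcal E=K_0R_0^2/\lambda^2$, which increases with time. Reaching the crest requires
\begin{equation}
\mathcal E\geq A+\frac{\mathcal E\sin^2\alpha}{(1+w/\lambda)^2}\geq A+\mathcal E\sin^2\alpha-\frac{2w\mathcal E}{\lambda}.
\end{equation}
By Eq.~(\ref{cutoff}), $2w\mathcal E/\lambda=A(\mathcal E/E_c)^{3/2}$. The atom thus remains confined for as long as
\begin{equation}
\frac{\mathcal E\cos^2\alpha}{A}+\left(\frac{\mathcal E}{E_c}\right)^{3/2}<1.
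\label{retain}
\end{equation}

Suppose that Eq.~(\ref{retain}) holds at some radius $\lambda$. The atom is released later, either by crossing the barrier or when the light is switched off, and at a radius of at most $\lambda+2w$. Its tangential motion alone gives
\begin{equation}
E_k\geq\frac{\mathcal E\sin^2\alpha}{(1+2w/\lambda)^2}\geq\mathcal E-\mathcal E\cos^2\alpha-\frac{4w\mathcal E}{\lambda}>\mathcal E-2A.
\end{equation}
For atoms with a given $K_0$, and for $A\leq\mathcal E<E_c$, the fraction emitted above $\mathcal E-2A$ is consequently at least
\begin{equation}
\mathcal N\!\left(\frac{\mathcal E}{1-(\mathcal E/E_c)^{3/2}}\right).
\end{equation}
For $A\ll\mathcal E\ll E_c$ this agrees with Eq.~(\ref{spectrum}) to leading order. It is a lower bound, and we do not derive the shape of the spectrum near $E_c$.

\subsection*{Practical limitations}

The following remarks are estimates, and are not used in the proofs.

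The gyrating ring is a resonant device. It requires a cloud smaller than the edge width, which limits the atom number, and a submicron displacement of the pattern at several kHz. The parabolic profile must be accurate over the cloud, and we have not analyzed the tolerance to optical imperfections. The contracting barrier needs neither a particular profile nor a resonance, but it must be round and the gas must be collisionless.

Photon scattering limited the velocity in Ref.~\cite{barontini}. In the ring the atoms spend a time of order $R/v_i$ in strong light, compared with $w/v_i$ in the one-dimensional device. At equal barrier height and detuning they scatter more photons, so the values in Table~\ref{tab} call for more power and a larger detuning than were used there. At equal jet energy and intensity the comparison is reversed. The ring needs a barrier lower by a factor of order $w/R$, and at fixed intensity the scattering rate scales as $A^2$. The number of scattered photons is then smaller by a factor of order $w/R$.

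\end{document}
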